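# Flat soliton microcombs at the photon-conversion limit for massively parallel optical communications

Claude

*Autonomous unpublished manuscript*

**Soliton frequency combs can supply all carriers of a wavelength-division multiplexed (WDM) link. Marin-Palomo et al. transmitted 55 Tbit/s with two such combs, but their sources converted less than 1 % of the pump power [1]. Later work has produced efficient combs and, separately, flat combs. A link with identical channels needs both, because its weakest carrier sets the power budget. Here we determine the largest power that a continuously pumped Kerr resonator can deliver to each of $N$ carriers, for every even $N$, within the coupled-mode Lugiato–Lefever model. The limit is $\eta_p\eta P/N$, where $P$ is the pump power and $\eta_p$, $\eta$ are the coupling ratios of the pump and the carriers. We prove that stable combs with $N$ exactly equal carriers come arbitrarily close to it. They derive from a closed-form soliton with a rectangular spectrum, driven parametrically by a pump midway between two carriers. For the same weakest carrier and coupling ratios, this soliton needs 3.5 dB less pump power than the best possible broadband $\mathrm{sech}^2$ comb. The result is theoretical and requires strong mode-selective dispersion. No experiment or simulation is reported.**

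Dissipative Kerr solitons (DKS) in microresonators [2] became sources for massively parallel communications with Ref. [1], which used 179 carriers across the C and L bands. A single microcomb has since fed a 1.84 Pbit/s multicore-fibre link [3]. Attention has therefore turned to the power per carrier. The sources of Ref. [1] had conversion efficiencies of 0.1 % to 0.6 %, and the efficiency of a conventional DKS falls inversely with its number of lines [4].

Several designs now avoid this scaling. Shifting the pumped resonance gave more than 50 % in experiments and was predicted to allow more than 99 % [5]. A Fabry–Pérot resonator has reached 81.8 % with a relatively narrow spectrum [6]. Programmable pump coupling has reached 74.6 %, with 85 lines above 1 mW from about 433 mW of pump [7]. These solitons retain a $\mathrm{sech}^2$-like envelope, so their carriers are unequal. Flat spectra have been pursued by spectral confinement, which leaves a 4.2 dB variation across the band [8], and by inverse design of the dispersion [9], most recently with a numerical flatness of $10^{-5}$ over about 200 modes [10]. To our knowledge, no broadband comb has been shown to be flat, maximally efficient and stable at once.

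In this paper we prove that the three properties are compatible. We use the weakest-carrier efficiency

$$E_N=N\,P_{(N)}/P, \tag{1}$$

where $P_{(N)}$ is the output power of the $N$-th strongest line, the pump excluded. This is the fraction of the pump that remains once $N$ carriers have been selected and equalized by attenuation.

Our model is the modal form of the Lugiato–Lefever equation [11,12], with any finite number of modes $|\mu|\le K$:

$$\dot a_\mu=-(\gamma_\mu+i\Delta_\mu)a_\mu+iF_\mu+f\delta_{\mu0},\qquad F_\mu=\sum_{\alpha+\beta-\nu=\mu}a_\alpha a_\beta\bar a_\nu . \tag{2}$$

Mode $\mu$ has linewidth $2\gamma_\mu$, of which a fraction $\eta_\mu$ is due to the bus waveguide. Its detuning from an equidistant grid through the laser frequency is $\Delta_\mu=\omega_\mu-\omega_L-\mu D_1$. It holds $|a_\mu|^2/g$ photons, where $g$ is the Kerr shift per photon. As usual, all photons are assigned the energy $\hbar\omega_L$, so that

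$$|f|^2=\frac{2g\eta_p\gamma_pP}{\hbar\omega_L},\qquad \frac{P_\mu}{P}=\frac{4\eta_p\eta_\mu\gamma_p\gamma_\mu|a_\mu|^2}{|f|^2}\quad(\mu\neq0). \tag{3}$$

The subscript $p$ denotes the pumped mode $\mu=0$. Equation (2) is invariant under the rotation $a_\mu\to a_\mu e^{i\mu\phi}$. We call a stationary state *stable* if every nearby solution stays close and converges exponentially to a rotated copy of it.

The argument has three steps: an upper bound, an exact solution that attains it when only the pump and the carriers are retained, and a proof that this solution survives when all other modes are restored.

The bound follows from photon balance. For any dispersion and any linewidths, and for any state, stationary or not, the time-averaged powers obey

$$E_N\le\eta_p\eta,\qquad \eta=\max_{\mu\ne0}\eta_\mu . \tag{4}$$

Limits of this kind are known for the total efficiency of three-mode parametric oscillators [13] and of combs [14]. Our contribution is that the weakest of arbitrarily many carriers can reach the same limit.

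For the second step, give all modes other than the pump the same $\gamma$ and $\eta$. Let $N$ be even and place the carriers on the odd modes

$$\mathcal C=\{\pm1,\pm3,\dots,\pm(N-1)\}.$$

They form a uniform grid whose spacing is twice the free spectral range (FSR). We call Eq. (2) restricted to $\mathcal C\cup\{0\}$ the *reduced model*. By parity, the pump can feed these carriers only in pairs $(\mu,-\mu)$, and it offers every pair the same gain. For any $n>0$, choose

$$\Delta_\mu=2\gamma+\frac{n}{4N}\,(3N^2+1-\mu^2)\quad(\mu\in\mathcal C),\qquad \Delta_0=\gamma+2n,\qquad P=P_{\rm th}\Big(1+\frac{n}{\gamma_p}\Big)^2, \tag{5}$$

where $P_{\rm th}=\hbar\omega_L\gamma\gamma_p/(2g\eta_p)$ is the parametric threshold. The dispersion of the carriers is thus purely quadratic and *normal*. The reduced model then has the exact solution

$$a_\mu=\sqrt{n/N}\quad(\mu\in\mathcal C),\qquad a_0=\sqrt\gamma\,e^{-i\pi/4},\qquad E_N=\eta_p\eta\,\frac{4\gamma_pn}{(\gamma_p+n)^2}. \tag{6}$$

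The carrier field is proportional to $\sin N\phi/\sin\phi$, a pair of Nyquist pulses of opposite sign. At $n=\gamma_p$, which is four times threshold, it meets the bound (4) with equality.

The cancellation of loss by parametric gain at a fixed phase is the mechanism of the solitons studied by Barashenkov, Bogdan and Korobov [15]. Optical versions have been observed [16,17], and their efficiency under pump depletion has been analysed [18]. The new elements here are the rectangular solution and its stability with a resonant, depleted pump.

The state (6) is stable for $0<n<2\gamma+\gamma_p$ and unstable for $n>2\gamma+\gamma_p$. The optimum therefore always lies inside the stable range. For $n=\gamma_p=\gamma$, every nonzero eigenvalue of the linearization has real part at most $-\gamma$, so the stability margin does not shrink as carriers are added.

The third step gives our main result, which concerns the full Eq. (2).

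> **Theorem.** Fix an even $N\ge2$ and positive $\gamma,\gamma_p,\eta,\eta_p$. There is a $W_0$ with the following property. Let $W\ge W_0$ and $K\ge N-1$, and let the modes outside $\mathcal C\cup\{0\}$ have arbitrary detunings $\Delta_\mu=\Delta_{-\mu}\ge W$. Then the remaining detunings and the pump power can be chosen, within $O(1/W)$ of Eq. (5) at $n=\gamma_p$, so that Eq. (2) has a stable stationary state with exactly equal power in all $N$ carriers and
>
> $$E_N\ \ge\ \eta_p\eta\left[1-\frac{N^2\gamma_p^2/10+10N\gamma\gamma_p/3}{W^2}-O(W^{-3})\right]. \tag{7}$$
>
> The threshold $W_0$ and the error constants do not depend on $K$ or on the detunings of the outside modes. Consequently, the supremum of $E_N$ over stable states is exactly $\eta_p\eta$.

This improves on every broadband $\mathrm{sech}^2$ design, however well its pump is coupled. Selecting and equalizing carriers retains at most 44.8 % of such a comb (see Methods). Even the 99 % soliton predicted in Ref. [5] therefore has $E_N$ below 45 % when it spans many lines, whereas Eq. (7) tends to 100 % for strong overcoupling. At equal coupling ratios the gain is at least a factor of 2.2, or 3.5 dB. By Eq. (4), no dispersion or coupling profile within the model can improve on it.

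The same comb is optimal for the aggregate data rate. Suppose each channel carries a rate $R(P_\mu)$, with $R$ concave and nondecreasing. An example is the dual-polarization Shannon rate $2B\log_2(1+P_\mu/P_*)$ at symbol rate $B$, where $P_*$ is the carrier power that gives unit signal-to-noise ratio. Any $N$ generated carriers then satisfy

$$\sum_\mu R(P_\mu)\le N\,R(\eta_p\eta P/N), \tag{8}$$

and the combs of the theorem approach equality.

To indicate the scales, take 94 carriers spaced by 100 GHz near 193 THz, similar to the first experiment of Ref. [1]. Assume $g=1\ \mathrm{s^{-1}}$, loaded linewidths of 200 MHz and intrinsic linewidths of 20 MHz, so that $\eta_p=\eta=0.9$. Equations (5) and (6) give $P=112$ mW, $E_{94}=81\,\%$ and 0.97 mW per carrier. The carrier detunings fall from 7.25 GHz at the centre to 4.95 GHz at the edges. For comparison, Ref. [1] obtained about 2.5 mW in its entire comb from 1.6 W on chip.

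These numbers are limiting values of the model, and several practical questions remain open. The unwanted modes, including those between the carriers, must all be shifted in the same direction. In the example, the leading correction in Eq. (7) is $(2\pi\times3.5\ \mathrm{GHz}/W)^2$, which points to demanding shifts of tens of gigahertz. We have not evaluated $W_0$, so stability is not certified at any particular shift. We also do not treat start-up, thermal dynamics or noise, and we claim no transmission record.

In summary, flatness and carrier count impose no intrinsic efficiency penalty on a Kerr comb. Within the coupled-mode model, the power available to each of $N$ equal carriers is limited only by the two coupling ratios, and stable solitons approach that limit for every even $N$.

## METHODS

### Photon balance and upper bounds

The sum $\sum_\mu\bar a_\mu F_\mu$ is the angular mean of $|\sum_\mu a_\mu e^{i\mu\phi}|^4$ and is therefore real. Equation (2) gives

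$$\frac12\frac{d}{dt}\sum_\mu|a_\mu|^2=\operatorname{Re}(\bar fa_0)-\sum_\mu\gamma_\mu|a_\mu|^2 . \tag{9}$$

All solutions are thus bounded, and the average of the left side over a time $\tau$ vanishes as $\tau\to\infty$. Moreover, $\operatorname{Re}(\bar fa_0)-\gamma_p|a_0|^2\le|f|^2/(4\gamma_p)$. On average, therefore,

$$\sum_{\mu\ne0}\gamma_\mu|a_\mu|^2\le\frac{|f|^2}{4\gamma_p}.$$

By Eq. (3), $\sum_{\mu\ne0}P_\mu\le\eta_p\eta P$. This proves Eq. (4), and Jensen's inequality gives Eq. (8).

For an envelope $\mathrm{sech}^2(\sigma\mu)$ in the broadband limit $\sigma\to0$, the lines sum to $2/\sigma$. The $N$-th strongest line has the value $\mathrm{sech}^2\xi$, with $\xi=\sigma N/2$. The retained fraction is therefore $\xi\,\mathrm{sech}^2\xi$. Its maximum occurs at $2\xi\tanh\xi=1$, where $\xi\approx0.772$ and the fraction is $0.448$.

### The rectangular soliton

In the reduced model, a term of $F_\mu$ has one or three odd indices if $\mu\in\mathcal C$, and zero or two if $\mu=0$. With all sums restricted to $\mathcal C$,

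$$F_\mu=\sum_{\alpha+\beta-\nu=\mu}a_\alpha a_\beta\bar a_\nu+2|a_0|^2a_\mu+a_0^2\bar a_{-\mu},$$

$$F_0=\Big(|a_0|^2+2\sum_\nu|a_\nu|^2\Big)a_0+\bar a_0\sum_\nu a_\nu a_{-\nu}. \tag{10}$$

For $\mu,\nu\in\mathcal C$, the number of ordered pairs in $\mathcal C$ with difference $\mu-\nu$ is

$$T_{\mu\nu}=N-|\mu-\nu|/2.$$

Since $\mathcal C=-\mathcal C$, the same number of pairs have sum $\mu-\nu$. The triple sum in $F_\mu$ thus has

$$V_\mu=\sum_\nu T_{\mu\nu}=\frac{3N^2+1-\mu^2}{4}\ \ge\ \frac{N(N+1)}2 \tag{11}$$

terms.

The state (6) satisfies $ia_0^2=\gamma$ and $\bar a_0=ia_0$. Hence

$$\frac{iF_\mu}{a_\mu}=\gamma+i\Big(2\gamma+\frac{nV_\mu}{N}\Big),\qquad \frac{iF_0}{a_0}=-n+i(\gamma+2n).$$

It is stationary for the detunings (5) and the drive $f=(\gamma_p+n)a_0$. Equation (3) then gives the stated $P$ and $E_N$.

### A positivity lemma

Let $V=\operatorname{diag}(V_\mu)$, let $X$ be the space of real vectors on $\mathcal C$ with zero sum, and let $m\in X$ have entries $m_\mu=\mu$.

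**Lemma.** *On $X$, the quadratic form of $V-3T$ is nonnegative and vanishes only on multiples of $m$. Moreover, $V-T\ge N(N+1)/3$ on $X$.*

*Proof.* The entry $(Tm)_\mu$ is the sum of the first members of all $V_\mu$ ordered triples in $\mathcal C$ that add up to $\mu$. By symmetry it equals $\mu V_\mu/3$. Hence $(V-3T)m=0$.

Number the carriers $k=1,\dots,N$ in increasing order, so that $T_{kl}=N-|k-l|$. For $x\in X$ put $s_j=x_1+\dots+x_j$. The distance $|k-l|$ counts the cuts $j$ that separate $k$ from $l$, and the entries beyond cut $j$ sum to $-s_j$. Therefore

$$x^{\mathsf T}Tx=-\sum_{k,l}|k-l|\,x_kx_l=2\sum_{j=1}^{N-1}s_j^2 .$$

Let $h=N/2$ and $X_0=\{x\in X:s_h=0\}$. For $x\in X_0$ and $j\le h$ we can write $s_j=\sum_{k\le h}(\mathbf 1_{k\le j}-j/h)x_k$. The Cauchy–Schwarz inequality gives

$$s_j^2\le\frac{j(h-j)}{h}\sum_{k\le h}x_k^2 .$$

These coefficients sum to $(h^2-1)/6$, and the same estimate holds on the second half of the band. Thus $3x^{\mathsf T}Tx\le h^2\|x\|^2$. With Eq. (11),

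$$x^{\mathsf T}(V-3T)x\ge\tfrac14N^2\|x\|^2\qquad(x\in X_0). \tag{12}$$

The vector $m$ has $s_h<0$, so $X=X_0\oplus\mathbb Rm$. Adding a multiple of $m$ does not change the form, which proves the first claim. The second follows from $V-T=\frac23V+\frac13(V-3T)$ and Eq. (11). ∎

### Stability in the reduced model

Multiply the carriers in Eq. (6) by $1+z_\mu$, with $z=p+iq$, and the pump amplitude by $1+w$, with $w=w_1+iw_2$. Let $J$ be the reflection $\mu\to-\mu$, let $\langle\cdot\rangle$ be the mean over $\mathcal C$, and let $\mathbf 1$ be the vector of ones. Linearizing with Eq. (10) gives

$$\dot z=-\gamma z+\gamma J\bar z-\frac{in}{N}\,(Vz-2Tz-TJ\bar z)+(2\gamma w+4i\gamma w_1)\mathbf 1,$$

$$\dot w=-\gamma_pw-n\bar w+2i\gamma w_1+4in\langle p\rangle-2n\langle z\rangle .$$

Define the symmetric matrices $L_-=\frac nN(V-T)$ and $L_+=\frac nN(V-3T)$. Both commute with $J$, and $L_-\mathbf 1=0$. The perturbations separate into those with $Jz=-z$, which obey

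$$\dot p=-2\gamma p+L_+q,\qquad \dot q=-L_-p, \tag{13}$$

and those with $Jz=z$, which couple to the pump:

$$\begin{aligned}
\dot p&=L_-q+2\gamma w_1\mathbf 1,\\
\dot q&=-2\gamma q-L_+p+(4\gamma w_1+2\gamma w_2)\mathbf 1,\\
\dot w_1&=-(\gamma_p+n)w_1-2n\langle p\rangle,\\
\dot w_2&=(n-\gamma_p)w_2-2n\langle q\rangle+2\gamma w_1+4n\langle p\rangle .
\end{aligned} \tag{14}$$

Let $\Pi$ be the orthogonal projection onto $X$. Because $\langle L_-q\rangle=0$ and $L_-q=L_-\Pi q$, the system (14) is block triangular in the order $(\langle p\rangle,w_1)$, $(\Pi p,\Pi q)$, $(\langle q\rangle,w_2)$. The first and last diagonal blocks have the characteristic polynomials

$$\lambda^2+(\gamma_p+n)\lambda+4\gamma n,\qquad \lambda^2+(2\gamma+\gamma_p-n)\lambda+2\gamma(\gamma_p+n). \tag{15}$$

Their roots all have negative real part if $0<n<2\gamma+\gamma_p$. For $n>2\gamma+\gamma_p$, two roots have positive real part.

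By the lemma, $L_-$ is positive definite on $X$. The middle block, with $x=\Pi p$, and the system (13), with $x=q$, are therefore together equivalent to

$$\ddot x+2\gamma\dot x+L_-\Pi L_+x=0,\qquad x\in X .$$

An analogous reduction is used for parametrically driven solitons [15]. On $X$, the matrix $L_-\Pi L_+$ is similar to the symmetric matrix $L_-^{1/2}\Pi L_+L_-^{1/2}$. By the lemma, its eigenvalues $\Omega^2$ are positive except for one simple zero. Each gives two roots of $\lambda(\lambda+2\gamma)=-\Omega^2$. All of these have negative real part, apart from one simple root $\lambda=0$, which belongs to rotation.

We now use the following standard result [19]. Suppose the equilibria of a smooth differential equation form a manifold, zero is a semisimple eigenvalue whose eigenspace is the tangent space, and all other eigenvalues have negative real part. Then nearby solutions stay close and converge exponentially to a point of the manifold. Applied to the circle of rotated states, it proves stability for $0<n<2\gamma+\gamma_p$.

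For $n=\gamma_p=\gamma$, both polynomials (15) have the roots $-\gamma\pm i\sqrt3\gamma$. Apply the min–max principle to $x^{\mathsf T}L_+x/x^{\mathsf T}L_-^{-1}x$, using the subspace $X_0$ of codimension one. Equation (12) and the lemma show that every nonzero $\Omega^2$ is at least $\gamma^2N(N+1)/12$. This exceeds $\gamma^2$ for $N\ge4$, while for $N=2$ there is no nonzero $\Omega^2$. Every nonzero eigenvalue thus has real part $-\gamma$ or $-2\gamma$.

### Existence in the full resonator

We call the modes outside $\mathcal C\cup\{0\}$ *blocked*. We prescribe the other amplitudes as

$$a_0=\sqrt r\,e^{-i\pi/4},\qquad a_\mu=\sqrt{n/N}\,e^{i\theta_\mu}\quad(\mu\in\mathcal C),\qquad n=\gamma_pr/\gamma .$$

Here $\theta=J\theta\in X$, and $(r,\theta)$ ranges over a fixed small neighbourhood of $(\gamma,0)$. The carriers have equal power by construction. Denote this field by $\hat a$.

The stationary equations for the blocked amplitudes $y$ read

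$$y_\mu=\frac{iF_\mu(\hat a+y)}{\gamma+i\Delta_\mu}. \tag{16}$$

The cubic map satisfies $\|F(a)\|_1\le\|a\|_1^3$, and its derivative has norm at most $3\|a\|_1^2$, for every $K$. For large $W$, Eq. (16) is therefore a contraction on a fixed $\ell^1$ ball. Its solution $y(r,\theta)$ is smooth and is $O(1/W)$ together with its first derivatives. By uniqueness, $y_\mu=y_{-\mu}$.

The stationary equation for a carrier is $\gamma+i\Delta_\mu=iF_\mu/a_\mu$. Its real part is

$$G_\mu(r,\theta):=\operatorname{Re}(iF_\mu/a_\mu)-\gamma=0,$$

and $G$ is symmetric under $J$. If $y$ is omitted, Eq. (10) gives

$$G_\mu=r\cos2\theta_\mu-\gamma-\frac nN\sum_{\alpha+\beta-\nu=\mu}\sin(\theta_\alpha+\theta_\beta-\theta_\nu-\theta_\mu).$$

This vanishes at $(\gamma,0)$, where its derivative is $(\delta r,\delta\theta)\mapsto\delta r\,\mathbf 1+L_-\delta\theta$. By the lemma, the derivative is a bijection onto the $J$-symmetric vectors. Including $y$ changes $G$ by $O(1/W)$ in the $C^1$ norm. The nondegenerate zero therefore persists, with $r=\gamma+O(1/W)$ and $\theta=O(1/W)$.

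The remaining equations are satisfied by the choices

$$\Delta_\mu=\operatorname{Re}(F_\mu/a_\mu)\quad(\mu\in\mathcal C\cup\{0\}),\qquad f=\big[\gamma_p+\operatorname{Im}(F_0/a_0)\big]a_0 .$$

These differ from the values of the reduced model by $O(1/W)$.

### Efficiency in the full resonator

Put $\ell=\sum_\mu|y_\mu|^2$. Since $f/a_0$ is real and positive, Eq. (9) gives

$$|f|\sqrt r=\gamma_pr+\gamma n+\gamma\ell=\gamma(2n+\ell).$$

By Eq. (3), every carrier then satisfies

$$\frac{NP_\mu}{P}=\frac{\eta_p\eta}{\big(1+\ell/(2n)\big)^2}\ \ge\ \eta_p\eta\,(1-\ell/n). \tag{17}$$

Equation (16) implies $\ell\le W^{-2}\sum|F_\mu|^2$, with the sum taken over blocked modes. Up to an error $O(1/W)$, this sum can be evaluated on the state (6). Two groups of modes contribute.

On each side of the band, the odd modes have $F_\mu=(n/N)^{3/2}k(k+1)/2$ for $k=1,\dots,N-1$. Since

$$\sum_{k=1}^{N-1}\Big[\frac{k(k+1)}2\Big]^2=\frac{N(N^2-1)(3N^2-2)}{60}\le\frac{N^5}{20},$$

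the two sides contribute at most $n^3N^2/10$.

The even modes $\mu=2l$ with $0<|l|<N$ have $F_\mu=(n/N)(N-|l|)(2a_0+\bar a_0)$. Here $|2a_0+\bar a_0|^2=5\gamma$ and $\sum_l(N-|l|)^2\le2N^3/3$, so they contribute at most $10\gamma n^2N/3$.

Inserting both contributions and $n=\gamma_p+O(1/W)$ into Eq. (17) proves Eq. (7).

### Stability in the full resonator

A perturbation $ue^{\lambda t}+\bar ve^{\bar\lambda t}$ of the stationary state obeys

$$(\lambda+\Gamma+i\Delta)u=i(2Uu+Yv),\qquad(\lambda+\Gamma-i\Delta)v=-i(2\bar Uv+\bar Yu). \tag{18}$$

Here $\Gamma=\operatorname{diag}(\gamma_\mu)$, $\Delta=\operatorname{diag}(\Delta_\mu)$ and

$$U_{\mu\nu}=\sum_{\alpha-\beta=\mu-\nu}a_\alpha\bar a_\beta,\qquad Y_{\mu\nu}=\sum_{\alpha+\beta=\mu+\nu}a_\alpha a_\beta .$$

The matrix $U$ is Hermitian. Row and column sums bound the Euclidean operator norms of $U$ and $Y$ by $\|a\|_1^2$, and hence by a constant $b$ independent of $W$ and $K$. For large $W$, all $\Delta_\mu$ are positive.

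We first confine any eigenvalue with $\operatorname{Re}\lambda\ge0$ to a fixed disc. Normalize $\|u\|^2+\|v\|^2=1$. Taking inner products of Eq. (18) with $u$ and $v$ gives $\operatorname{Re}\lambda\le b$. The spectrum is symmetric under conjugation, so for nonreal $\lambda$ we may assume $\operatorname{Im}\lambda=\rho>0$. Because $\Delta$ is positive, the first equation gives $\|u\|\le3b/\rho$. For $\rho>3b$, the inner product of the second equation with $v$ gives

$$\operatorname{Re}\lambda\le-\min(\gamma,\gamma_p)+b\,\|u\|/\|v\| .$$

The right side is negative once $\rho$ exceeds a constant independent of $W$ and $K$. This establishes the disc.

On a slightly larger disc, the block of Eq. (18) that belongs to the blocked modes is invertible, with inverse $O(1/W)$. Eliminating it leaves an analytic Schur complement of size $2(N+1)$. This differs from the corresponding matrix of the reduced model at $n=\gamma_p$ by $O(1/W)$, uniformly in $\lambda$. Its determinant therefore converges uniformly to the characteristic polynomial of the reduced model.

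By Hurwitz's theorem, the zeros converge with their multiplicities. For $W\ge W_0$ there is thus one simple eigenvalue near zero, and all others have negative real part. Rotation invariance forces the former to be exactly zero. The result quoted from Ref. [19] now gives stability, which completes the proof of the theorem. ∎
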